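\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Gam}{\Gamma}
\newcommand{\gam}{\gamma}
\newcommand{\Lam}{\Lambda}
\newcommand{\lam}{\lambda}
\newcommand{\sig}{\sigma}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\title{Modular embeddings of totally geodesic curves\\ from harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

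\begin{document}

\maketitle

\begin{abstract}
A modular embedding of a Fuchsian group with totally real adjoint trace field consists of an equivariant holomorphic or conjugate holomorphic self-map of the disk for each unbounded Galois conjugate. Stover proved that every totally geodesic complex curve on a finite-volume complex hyperbolic $2$-orbifold has one, using an integral variation of Hodge structure and its Mumford--Tate domains. This note derives the theorem directly from infinitesimal rigidity and finite-energy harmonic maps. The argument also proves that the trace field is totally real, and it works in every dimension. One trace computation then recovers Stover's cocompact nonarithmetic example that is incommensurable with all triangle groups.
\end{abstract}

\section{Introduction}\label{sec:Intro}

Let $\Gam < \PU(1,1) < \PGL_2(\bbC)$ be a lattice acting on the disk $\bbB^1$, and let $k = \bbQ(\Tr \Ad(\Gam))$ be its \emph{adjoint trace field}. Applying a field automorphism $\sig$ of $\bbC$ to matrix entries gives the \emph{Galois conjugate} $\gam \mapsto \gam^\sig$, whose conjugacy class in $\PGL_2(\bbC)$ depends only on $\sig|_k$. One says that $\Gam$ has a \emph{modular embedding} when two conditions hold. First, $k$ is a totally real number field. Second, whenever $\Gam^\sig$ is unbounded and is realized in $\PU(1,1)$, some holomorphic or conjugate holomorphic map $\phi^\sig : \bbB^1 \to \bbB^1$ satisfies
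\[ \phi^\sig \circ \gam = \gam^\sig \circ \phi^\sig \qquad (\gam \in \Gam). \]

Beyond arithmetic groups, the classical examples are triangle groups, by Cohen and Wolfart \cite{CW}, and the groups uniformizing Teichm\"uller curves, by McMullen \cite{McMullen} and M\"oller \cite{Moller}. The latter always have cusps. Stover settled the cocompact case of a problem of Schmutz Schaller and Wolfart \cite{SSW} as follows.

\begin{thm}[Stover \cite{Stover}]\label{thm:Example}
Some cocompact Fuchsian group with a modular embedding is neither arithmetic nor commensurable with a triangle group.
\end{thm}

He deduced this from his main theorem, which is the case $n = 2$ of the next statement. He also suggested that a version for larger $n$ might hold.

\begin{thm}\label{thm:Main}
Let $n \ge 2$, and let $\Gam \backslash \bbB^1$ be a finite-volume orbifold with a holomorphic totally geodesic immersion into a finite-volume complex hyperbolic $n$-orbifold. Then $\Gam$ has a modular embedding.
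\end{thm}

The purpose of this note is to give a simpler proof. The proof in \cite{Stover} starts from the integral variation of Hodge structure of Baldi and Ullmo \cite{BU}, which rests on nonabelian Hodge theory for quasiprojective varieties and on the integrality theorem of Esnault and Groechenig \cite{EG}. It then uses the generic Mumford--Tate groups of the surface and the curve, and the classification of Mumford--Tate domains for $\PU(2,1)$. Total reality is imported from \cite{BFMS, BU}.

None of this is used here, nor is any compactification or algebraic structure on the orbifold. The substantial inputs are the four classical results (A)--(D) stated in Section~\ref{sec:Prelims}. The idea is that the $\sig$-conjugate of the ambient lattice has a harmonic metric, and rigidity gives a parallel automorphism $u$ that rotates the derivative of this metric. Along the curve, the upper left $2 \times 2$ block of a power of $u$ has two eigenlines, and one of them is $\phi^\sig$. This is carried out in Section~\ref{sec:MainPf}. Section~\ref{sec:ExamplePf} deduces Theorem~\ref{thm:Example}, replacing the computer enumeration in \cite{Stover} with an argument about the prime $7$.

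\medskip

The techniques have well-known sources. The construction of $u$ is the argument of Simpson \cite[\S 4]{SimpsonHiggs}, based on Hitchin's circle action \cite{Hitchin}, that rigid local systems underlie complex variations of Hodge structure; see also \cite{CorletteRigid}. Lemma~\ref{lem:Flat} stands in for the theorem of the fixed part \cite{Schmid}, and its proof uses Gaffney's cutoff argument \cite{Gaffney}. The treatment of cusps is adapted from Corlette \cite{Corlette} and Koziarz--Maubon \cite{KM}. The use of Ahlfors's lemma follows \cite{SimpsonCurves}, and the final step is the usual description of rank two variations, as in \cite[\S 8]{CS}.

The closest work after \cite{Stover} is by Hu and Zhang \cite[\S 2]{HZ}. In the course of counting totally geodesic submanifolds, they show in every dimension that the Hodge filtration of a Galois conjugate splits along such a submanifold, using the same projection as in Step 2 below. Their splitting could also be used to prove Theorem~\ref{thm:Main}. It avoids Mumford--Tate groups, but relies on toroidal compactifications, Mochizuki's deformation theorem, and Schmid's theorem. The point here is that these can be bypassed by working in the complex hyperbolic metric, where finite volume permits integration by parts.

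\section{Preliminaries}\label{sec:Prelims}

\subsubsection*{Basic geometry}

Let $\bbB^n$, $n \ge 2$, be the space of negative lines for $-|z_0|^2 + |z_1|^2 + \dots + |z_n|^2$, with holomorphic sectional curvature $-1$ and K\"ahler form $\omega$. Lattices in $\PU(n,1)$ will be replaced by their preimages in $\SU(n,1)$. Fix such a lattice $\Lam$, fix any $\sig \in \Aut(\bbC)$, and define
\[ \rho : \Lam \longrightarrow \SL_{n+1}(\bbC), \qquad \rho(\lam) = \lam^\sig. \]

Choose a neat normal subgroup $\Lam_0 < \Lam$ of finite index. By Borel density $\Lam_0$ acts irreducibly on $\bbC^{n+1}$, hence so does $\rho(\Lam_0)$. The manifold $M = \Lam_0 \backslash \bbB^n$ is the union of a compact set and finitely many disjoint cusps $(P \backslash H) \times [0, \infty)$, where $H$ is a horosphere and $P$ is a group of unipotent matrices acting cocompactly on $H$. On a cusp the metric is $dr^2 + g_r$ with $g_r \ge e^{-2r} g_0$, and $r$ has bounded Hessian. See \cite[\S 1]{KM}.

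\subsubsection*{Rigidity and harmonic maps}

Realize $\calP = \SL_{n+1}(\bbC) / \SU(n+1)$ as the positive definite hermitian matrices of determinant one. A $\rho$-equivariant map $h : \bbB^n \to \calP$ is then an invariant metric on the bundle $E = \bbB^n \times \bbC^{n+1}$, with the group acting on the second factor by $\rho$. Norms and adjoints on $E$ are taken with respect to $h$. Write
\[ \Psi = -\tfrac12 h^{-1} dh = \theta + \theta^*, \qquad d = \nabla + \Psi, \]
where $\theta$ has type $(1,0)$. The connection $\nabla$ is unitary, and $\Psi$ is self-adjoint and traceless. Flatness of $d$ says that $d^\nabla \Psi = 0$ and that $\nabla$ has curvature $-\Psi \wedge \Psi$. Up to a constant the energy of $h$ is $\int_M |\Psi|^2$, and $h$ is harmonic exactly when $\dv \Psi = 0$, the divergence being taken with $\nabla$.

The following results are quoted without proof.

\begin{itemize}
\item[(A)] (Weil \cite{Weil1, Weil2}, Garland--Raghunathan \cite[Thm.\ 1.10]{GR}.) Every lattice $\Lam < \SU(n,1)$, $n \ge 2$, has $H^1(\Lam, \mathfrak{su}(n,1)) = 0$ for the adjoint action. If a homomorphism from a finitely generated group to a Lie group has vanishing adjoint $H^1$, then all nearby homomorphisms are conjugate to it.

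\item[(B)] (Corlette \cite{Corlette}; see also \cite[\S 1]{KM}.) Let the fundamental group of a complete Riemannian manifold act isometrically on a Hadamard manifold, fixing no point at infinity. If there is an equivariant map of finite energy from the universal cover, then there is a harmonic one of finite energy.

\item[(C)] (The pointwise identity of Siu \cite{Siu} and Sampson \cite{Sampson}.) There are constants $c_1, c_2 > 0$ such that every harmonic map $h : \bbB^n \to \calP$ satisfies
\[ -\partial \bar\partial \Tr(\theta \wedge \theta^*) \wedge \omega^{n-2} = \left( c_1 |d^\nabla \theta|^2 + c_2 |\theta \wedge \theta|^2 \right) \omega^n. \]

\item[(D)] (Ahlfors \cite{Ahlfors}.) Let $c > 0$. If $f \ge 0$ is smooth on $\bbB^1$ and $\partial_z \partial_{\bar z} \log f \ge c f$ wherever $f > 0$, then $f \le 2 c^{-1} (1 - |z|^2)^{-2}$.
\end{itemize}

Suppose that a group $\Pi$ acts on $\bbB^m$, $m \ge 1$, through a lattice. On a $\Pi$-equivariant hermitian bundle, consider an invariant unitary connection $\nabla$ and an invariant $1$-form $\Phi$ with values in self-adjoint endomorphisms. Call the pair $(\nabla, \Phi)$ \emph{admissible} if $\dv \Phi = 0$ and $|\Phi|$ is integrable over $\Pi \backslash \bbB^m$. Since the volume is finite, a harmonic map of finite energy gives an admissible pair $(\nabla, \Psi)$.

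\begin{lem}\label{lem:Flat}
Let $(\nabla_j, \Phi_j)$ be admissible pairs on bundles $E_j$, $j = 1, 2$. If an equivariant bundle map $s : E_1 \to E_2$ intertwines $\nabla_1 + \Phi_1$ with $\nabla_2 + \Phi_2$, then it intertwines $\nabla_1$ with $\nabla_2$ and $\Phi_1$ with $\Phi_2$.
\end{lem}

\begin{proof}
On $\Hom(E_1, E_2)$, the induced connection $\nabla$ and $\Phi s = \Phi_2 s - s \Phi_1$ form an admissible pair, and the hypothesis is $\nabla s = -\Phi s$. The function $w = 1 + |s|^2$ therefore satisfies $dw = -2 \langle \Phi s, s \rangle$ and, as $\dv \Phi = 0$, also $\Delta w = 4 |\Phi s|^2$. By Cauchy--Schwarz,
\[ |d \log w| \le 2 |\Phi|, \qquad \Delta \log w = \frac{\Delta w}{w} - \frac{|dw|^2}{w^2} \ge \frac{4 |\Phi s|^2}{w^2}. \]
On the complete orbifold $\Pi \backslash \bbB^m$, take compactly supported Lipschitz functions $\chi_R \ge 0$ increasing to $1$ with $|d\chi_R| \le 1/R$. Integration by parts gives
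\[ \int \chi_R \frac{4 |\Phi s|^2}{w^2} \le \frac{2}{R} \int |\Phi| \longrightarrow 0. \]
Thus $\Phi s = 0$, and then $\nabla s = 0$.
\end{proof}

\begin{lem}\label{lem:Metric}
There is a map $h : \bbB^n \to \calP$ of finite energy, equivariant for all of $\Lam$, with $d^\nabla \theta = 0$ and $\theta \wedge \theta = 0$.
\end{lem}

\begin{proof}
Consider a cusp of $M$. The group $\rho(P)$ is unipotent, so in a suitable basis it lies in the upper unitriangular group $N$. As $N$ is contractible, there is a smooth $P$-equivariant map $\nu : H \to N$, and $\nu^{-1} d\nu$ is bounded by cocompactness. Put
\[ F(x, r) = \nu(x) a_r, \qquad a_r = \diag\!\left(e^{nr/2}, e^{(n-2)r/2}, \dots, e^{-nr/2}\right). \]
Then $F^{-1} dF = a_r^{-1} (\nu^{-1} d\nu) a_r + a_r^{-1} da_r$. The conjugation multiplies each entry above the diagonal by at most $e^{-r}$, so $F^{-1} dF$ is bounded for the metric $dr^2 + g_r$. Project $F$ to $\calP$, do this in each cusp, and extend over the compact part of $M$ using contractibility of $\calP$. This gives a $\Lam_0$-equivariant map with bounded derivative, hence finite energy. The irreducible group $\rho(\Lam_0)$ fixes no point at infinity of $\calP$, so (B) provides a $\Lam_0$-equivariant harmonic map $h$ of finite energy.

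If $h'$ is another such map, Lemma~\ref{lem:Flat} applied to the identity of $E$ gives $h^{-1} dh = h'^{-1} dh'$. Then $h' h^{-1}$ is constant, hence scalar by equivariance and Schur's lemma, and so $h' = h$. Since $\Lam$ normalizes $\Lam_0$, this uniqueness makes $h$ equivariant for $\Lam$.

Finally, fix a smooth function $\chi \ge 0$ equal to $1$ on $(-\infty, 0]$ and $0$ on $[1, \infty)$. Multiply (C) by $\chi(r - R)$, extended by $1$ outside the cusps, and integrate over $M$. After two integrations by parts, the left side is at most a fixed multiple of $\int_{r \ge R} |\theta|^2$, which tends to $0$ as $R \to \infty$. Hence the right side of (C) vanishes.
\end{proof}

\section{The proof of Theorem \ref{thm:Main}}\label{sec:MainPf}

Let $\Gam \backslash \bbB^1$ be immersed in $\Lam \backslash \bbB^n$ as in the theorem. After conjugating $\Lam$, the immersion lifts to the disk $Y = \bbP(U) \cap \bbB^n = \bbB^1$, where $U = \bbC^2 \oplus 0$. Let $\Lam_Y$ consist of the elements of $\Lam$ that preserve $Y$ and act on it by an element of $\Gam$. These matrices are block diagonal, with blocks of sizes $2$ and $n - 1$, and so are their images under $\rho$. The action of $\rho(\Lam_Y)$ on $\bbP(U)$ is that of $\Gam^\sig$.

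\begin{prop}\label{prop:Key}
For every $\sig \in \Aut(\bbC)$, the group $\rho(\Lam_Y)$ preserves a hermitian form $Q$ on $U$ for which one of the following holds:
\begin{enumerate}
\item $Q$ is definite;
\item $Q$ has signature $(1,1)$, and there is a holomorphic map $\phi$ from $Y$ to the disk of $Q$-negative lines with $\phi \circ \gam = \gam^\sig \circ \phi$ for all $\gam \in \Gam$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $h$ from Lemma~\ref{lem:Metric}.

\medskip

\noindent\emph{Step 1. There are $t \in \bbC$ with $|t| = 1$, not a root of unity, and a $\Lam$-equivariant automorphism $u$ of $E$ such that}
\begin{equation}\label{eq:u}
\nabla u = 0, \qquad u \theta = t\, \theta u, \qquad u \theta^* = t^{-1} \theta^* u.
\end{equation}

For $|t| = 1$ put $\Psi_t = t \theta + t^{-1} \theta^*$. Lemma~\ref{lem:Metric} gives $d^\nabla \Psi_t = 0$ and $\Psi_t \wedge \Psi_t = \Psi \wedge \Psi$, so $\nabla + \Psi_t$ is flat. The pair $(\nabla, \Psi_t)$ is admissible, because on a K\"ahler manifold $\dv \theta$ is a multiple of the contraction of $d^\nabla \theta$ with $\omega$.

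Let $G_t : \bbB^n \to \SL_{n+1}(\bbC)$ be the flat frame for $\nabla + \Psi_t$ equal to $I$ at a base point. Since this connection is $\Lam$-invariant,
\[ \rho(\lam)\, G_t(x) = G_t(\lam x)\, \rho_t(\lam) \]
for a representation $\rho_t : \Lam \to \SL_{n+1}(\bbC)$ that depends continuously on $t$, with $\rho_1 = \rho$. Applying $\sig$ to cocycles identifies the adjoint $H^1$ of $\rho$ with $H^1(\Lam, \mathfrak{su}(n,1) \otimes \bbC)$. By (A) this vanishes, and we can choose $t$ near $1$, not a root of unity, with $\rho_t = C \rho C^{-1}$ for some matrix $C$. Then $u = G_t C$ is equivariant and intertwines $d = \nabla + \Psi$ with $\nabla + \Psi_t$. Lemma~\ref{lem:Flat} gives $\nabla u = 0$ and $u \Psi = \Psi_t u$, which is \eqref{eq:u}.

\medskip

From now on restrict everything to $Y$, and write $\theta = A\, dz$. Then
\[ \partial_{\bar z} = \nabla_{\bar z} + A^*, \qquad \nabla_{\bar z} A = 0, \qquad [\nabla_{\bar z}, \nabla_z] = [A, A^*]. \]
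By \eqref{eq:u} the matrix $A$ is everywhere conjugate to $tA$, so it is nilpotent.

\medskip

\noindent\emph{Step 2. The subbundle $Y \times U$ is preserved by $\nabla$, $A$, and $A^*$.}

\smallskip

A nonzero nilpotent matrix is not normal. By compactness of the set of nilpotent matrices of norm one, $|[A, A^*]|^2 \ge c |A|^4$ for some $c > 0$ depending only on $n$. The identities above give
\[ \partial_z |A|^2 = \langle \nabla_z A, A \rangle, \qquad \partial_z \partial_{\bar z} |A|^2 = |\nabla_z A|^2 + |[A, A^*]|^2, \]
so $\partial_z \partial_{\bar z} \log |A|^2 \ge c |A|^2$ wherever $A \neq 0$. By (D), the form $\Psi|_Y$ is bounded for the hyperbolic metric. It is divergence-free since $\nabla_{\bar z} A = 0$, so $(\nabla, \Psi)|_Y$ is admissible for the action of $\Lam_Y$. The constant projection $p = \diag(1, 1, 0, \dots, 0)$ commutes with $d$ and with $\rho(\Lam_Y)$. By Lemma~\ref{lem:Flat} it commutes with $\nabla$ and $\Psi$, hence with $A$ and $A^*$.

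\medskip

\noindent\emph{Step 3. Construction of $Q$ and $\phi$.}

\smallskip

If $A|_U$ vanishes identically, then $d = \nabla$ on $Y \times U$. In this case $Q = h|_U$ is constant, invariant, and definite. Suppose instead that $A|_U \neq 0$ at some point $y \in Y$.

By Cayley--Hamilton, $I$ is a linear combination of positive powers of $u(y)$. So after replacing $(u, t)$ by some $(u^j, t^j)$ with $j \ge 1$, the endomorphism $v = p u|_U$ of $Y \times U$ is nonzero at $y$. It is $\Lam_Y$-equivariant, and by Step 2 it also satisfies \eqref{eq:u}.

At $y$, choose an orthonormal basis of $U$ in which the nilpotent matrix $A|_U$ is strictly lower triangular. The two coordinate lines are the kernels of $A^*|_U$ and $A|_U$, so $v$ preserves them. The relation $v A = t A v$ now forces
\[ v(y) = \diag(\mu, t \mu), \qquad \mu \neq 0. \]
Since $v$ is parallel for a unitary connection, $Y \times U = L \oplus L'$ is the orthogonal sum of its eigenline bundles for $\mu$ and $t \mu$. Both are parallel and $\Lam_Y$-invariant. By \eqref{eq:u}, $A$ multiplies eigenvalues of $v$ by $t$, and $A^*$ multiplies them by $t^{-1}$. As $t^2 \neq 1$,
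\[ A L \subseteq L', \qquad A L' = 0, \qquad A^* L' \subseteq L, \qquad A^* L = 0. \]
In particular $\partial_{\bar z} = \nabla_{\bar z} + A^*$ preserves $L$. This says that the equivariant map
\[ \phi : Y \longrightarrow \bbP(U), \qquad \phi(z) = L_z, \]
is holomorphic.

Let $\epsilon$ be $-1$ on $L$ and $+1$ on $L'$, and put $Q(\xi, \eta) = h(\epsilon \xi, \eta)$. The involution $\epsilon$ is parallel and anticommutes with $\Psi$. Constant sections $\xi, \eta$ of $Y \times U$ satisfy $\nabla \xi = -\Psi \xi$ and $\nabla \eta = -\Psi \eta$, so
\[ d\, Q(\xi, \eta) = -h\big( (\epsilon \Psi + \Psi \epsilon) \xi, \eta \big) = 0. \]
Thus $Q$ is a constant $\rho(\Lam_Y)$-invariant form of signature $(1,1)$, and every line $\phi(z)$ is $Q$-negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
By Proposition~\ref{prop:Key}, every $\Gam^\sig$ is conjugate into $\PU(2)$ or $\PU(1,1)$, where adjoint traces are real. Hence $\sig(k)$ is real for every $\sig \in \Aut(\bbC)$. Any transcendental number has a nonreal image under $\Aut(\bbC)$, so $k$ is algebraic and totally real. As $\Gam$ is finitely generated, $k$ lies in a finitely generated field, and is therefore a number field.

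If $\Gam^\sig$ is unbounded, then the second case of the proposition holds. Choose coordinates on $\bbP(U)$ giving any realization of $\Gam^\sig$ in $\PU(1,1)$. A group acting irreducibly preserves at most one hermitian form up to scale, so the $Q$-negative disk is either $\bbB^1$ or its exterior. In the first case take $\phi^\sig = \phi$. In the second take $\phi^\sig = 1 / \overline{\phi}$, which is equivariant because $z \mapsto 1 / \bar z$ commutes with $\PU(1,1)$.
\end{proof}

\section{The proof of Theorem \ref{thm:Example}}\label{sec:ExamplePf}

The group used is the one in \cite{Stover}, a mirror stabilizer studied by Deraux \cite{Deraux}. Put $\zeta = e^{2 \pi i / 5}$ and $\tau = -(1 + \sqrt{-7})/2$. Deraux, Parker, and Paupert \cite[Thm.\ 1.1]{DPP} proved that
\[ R_1 = \begin{pmatrix} \zeta & \tau & -\bar\tau \\ 0 & 1 & 0 \\ 0 & 0 & 1 \end{pmatrix}, \qquad J = \begin{pmatrix} 0 & 0 & \bar\zeta \\ 1 & 0 & 0 \\ 0 & 1 & 0 \end{pmatrix} \]
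generate a cocompact lattice in the projective unitary group of a form of signature $(2,1)$. This is their group $\Gam(2\pi/5, \tau)$, with the generators and basis vectors rescaled so that all entries lie in $\bbQ(\zeta, \tau)$. Let $\Gam$ be the group induced on the mirror $Y = \bbP(e_1^\perp) \cap \bbB^2$ of $R_1$ by its stabilizer.

\begin{proof}[Proof of Theorem \ref{thm:Example}]
The mirrors of a discrete group form a locally finite family, so $\Gam$ is cocompact. It has a modular embedding by Theorem~\ref{thm:Main}. Its action can be computed on $e_1^\perp \cong \bbC^3 / \bbC e_1$, so its adjoint trace field $k$ lies in the degree $8$ field $\bbQ(\zeta, \tau)$.

Let $R_2 = J R_1 J^{-1}$ and $R_3 = J^{-1} R_1 J$. Multiplying out with $\tau + \bar\tau = -1$ and $\tau \bar\tau = 2$ shows that $(R_1 R_2)^2$ and $(R_1 R_3)^2$ preserve $\bbC e_1$ and act on the quotient by
\[ a = \begin{pmatrix} -\zeta^2 & \tau - \zeta \\ 0 & 1 \end{pmatrix}, \qquad b = \begin{pmatrix} 1 & 0 \\ \zeta^2 (\bar\tau - \bar\zeta) & -\zeta^2 \end{pmatrix}. \]
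Thus $a b^{-1}$ has determinant one and trace
\[ T = |\tau - \zeta|^2 - \zeta^2 - \bar\zeta^2 = 7.44\ldots, \]
and $T^2 = 1 + \Tr \Ad(a b^{-1})$ lies in $k$. If $\sig \in \Aut(\bbC)$ fixes $\zeta$ and exchanges $\tau$ with $\bar\tau$, then
\[ \sig(T) = |\bar\tau - \zeta|^2 - \zeta^2 - \bar\zeta^2 = 2.41\ldots. \]
So every such $\sig$ is nontrivial on $k$, and $\Gam^\sig$ is unbounded because $\sig(T) > 2$. All nontrivial Galois conjugates of an arithmetic Fuchsian group are bounded \cite{Takeuchi}, so $\Gam$ is nonarithmetic.

Suppose that $\Gam$ is commensurable with the $(m_1, m_2, m_3)$ triangle group. The $m_j$ are finite by cocompactness. The triangle group also has adjoint trace field $k$, and this lies in the field generated by the numbers $\cos(\pi / m_j)$ \cite[\S 3.3, \S 4.9]{MacR}. If $7$ divided some $m_j$, a rotation of order $7$ would put the cubic number $\cos(2\pi/7)$ in $k$, whose degree divides $8$. Hence $m = 10 m_1 m_2 m_3$ is prime to $7$. The field $\bbQ(e^{2 \pi i / m})$ then contains $k$ and $\zeta$ but not $\sqrt{-7}$. Some $\sig \in \Aut(\bbC)$ is therefore trivial on $k(\zeta)$ and exchanges $\tau$ with $\bar\tau$, contrary to the previous paragraph.
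\end{proof}

\end{document}
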